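# MONTE CARLO GENERATORS FOR THE LHC WITH SUBEXPONENTIAL COST

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm for leading-order multi-jet cross sections and unweighted events is presented. It solves the Dyson–Schwinger equations for all phase-space points at once, in a compressed form whose accuracy is proved. For $pp\to n$ jets and $pp\to e^+\nu_e+n$ jets the whole calculation takes $\exp(n^{12/13}\,\mathrm{polylog}\,n)$ operations, including the colour, helicity and subprocess sums, the integration and the unweighting. Present recursive programs need about $3^n$ operations for one amplitude at one point. The result is asymptotic, and no implementation is reported.

---

Most searches at the Large Hadron Collider (LHC) face backgrounds in which many QCD jets are produced, alone or with a weak boson. Even at leading order, predicting such a background meets three difficulties, which all get worse with the number $n$ of jets. The number of Feynman graphs grows factorially. The unobserved colours, helicities and flavours must be summed, and gluons alone have $16^n$ states. Finally, the result must be integrated over about $3n$ dimensions, with a peak for every subset of the partons, and events must be drawn from it. What matters in the end is the cost of all these steps together.

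Recursive methods reduced the first difficulty from factorial to exponential [1–3]. In HELAC-PHEGAS, reviewed in [4], the Dyson–Schwinger (DS) equations give one amplitude in $\sim4^n$ steps, or $\sim3^n$ once an auxiliary tensor field makes all vertices cubic. Colours and helicities are sampled, and the integration channels follow the Feynman graphs [5]. COMIX has the same scaling [6]. More recently, exact gluon colour sums were obtained in $O(17^n)$ operations per point with multiplet bases [7], and faster in practice with Fourier transforms on the symmetric group [8]. For complete unweighted events at full colour, exponential growth of the running time has been observed with AmpliCol [9], and learned mappings improve the efficiency [10]. Zhang has shown that exact evaluation of the summed matrix element encodes a permanent, and has approximated the MHV contribution in polynomial time on strongly ordered angular configurations [11]. Any scheme that stores a current for each subset of the legs needs $2^n$ operations at a single point. We know of no published subexponential bound for the complete calculation.

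Here such a bound is proved. We take massless QCD with fixed scales and set the collider energy and the coupling to one. The cuts $\Theta$ on the jets and on the incoming momentum fractions are

$$
p_T\ge p_0,\qquad |y|\le y_0,\qquad \Delta R\ge R,\qquad x_1,x_2\le x_0 ,\tag{1}
$$

with $R,x_0\le1$. Fix any constant $A>0$ and put $\varepsilon=n^{-A}$. The four thresholds are only required to be at least $n^{-A}$. Let $\Theta_-$ and $\Theta_+$ be the cuts tightened and loosened by the relative amount $\varepsilon$. The parton densities are assumed to obey $n^{-A}\le f\le n^A$ and $|f'|\le n^A$ on the interval of $x$ allowed by $\Theta_+$. The result is the following.

> *For $pp\to n$ jets there is an acceptance function $\tilde\Theta$, with $\Theta_-\le\tilde\Theta\le\Theta_+$, for which the leading-order cross section, with full colour and all helicities and subprocesses, can be computed deterministically to relative accuracy $\varepsilon$ in*
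> $$\chi=\exp\tilde O(n^{12/13})\tag{2}$$
> *operations. At the same cost per event one can generate independent unweighted events, with flavours, colours and helicities, whose distribution is within total variation distance $\varepsilon$ of the exact one for this acceptance. The same holds for $pp\to e^+\nu_e+n$ jets, if $M_W,\Gamma_W\in[n^{-A},1]$ and the leptons obey the jet cuts.*

The symbol $\tilde O$ hides powers of $\log n$ and constants that depend on $A$, and $\chi$ stands for any bound of the form (2). We count arithmetic operations, elementary functions, calls to the parton densities and uniform random numbers. Below, $C$ and $c$ are positive constants and $\mathrm{poly}(n)$ means at most $n^C$. An error is called *negligible* if it can be brought below $n^{-C'n}$, for any prescribed $C'$, by changing only the constants in (2).

The idea is to store each DS current, as a function of all possible final states, in the form of a matrix product state or tensor train [12]. Tensor trains have been used to integrate Feynman diagrams of quantum impurity models [13]. We also borrow the expansions of the fast multipole method [14], shifted quadtrees [15], the removal of a few points in order to separate the others at all scales [16], and sequential sampling of tensor networks [17]. The new ingredient is a bound on the rank of the currents between an angular region and its complement. We first discretise phase space, then derive the algorithm from the rank bound, and then prove that bound. Leptons are added at the end.

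Let us describe each outgoing parton by a spinor $\lambda\in\mathbb C^2$, with $p^+=|\lambda^1|^2$, $p^-=|\lambda^2|^2$ and $p_\perp=\lambda^2\bar\lambda^1$. Its direction is $\zeta=\lambda^2/\lambda^1=e^{-y+i\phi}$, and

$$
\frac{d^3p}{2E}=\frac{d^4\lambda}{2\pi},\qquad s_{ij}=p_i^+p_j^+|\zeta_i-\zeta_j|^2 .\tag{3}
$$

For a final state of total momentum $P$ put $x_1=P^+$, $x_2=P^2/P^+$, $\hat s=x_1x_2$ and $\beta=P_\perp/P^+$. Let $p_b$ have the single component $p_b^-=x_2$, and let $p_a=P-p_b$, which is null. These serve as incoming momenta in $g=|\mathcal M|^2$.

The Lorentz transformation $\zeta\to\zeta-\beta$ at fixed $p^+$ sets $P_\perp$ to zero and preserves $d^4\lambda$, $x_1$, $x_2$ and $g$. Hence $\delta^2(P_\perp)$ can be traded for $x_1^{-2}h(\beta)$, where $h$ is the normalised indicator of a disc $|\beta|\le\beta_0$. Divide $\mathbb R^{4n}$ into coarse cubes of side $\rho$, and let $\bar\lambda$ now denote the centre of the cube containing $\lambda$. We shall compute

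$$
\tilde\sigma=\frac{(2\pi)^{4-4n}}{n!}\sum_{\rm labels}\int d^{4n}\lambda\;\omega(\bar\lambda)\,g(\lambda),\qquad
\omega=\Theta\,h(\beta)\,\frac{f_a(x_1)f_b(x_2)}{N_aN_b\,x_1^3x_2},\tag{4}
$$

where the labels are flavours, colours and helicities, and $N_a,N_b$ are the averaging factors.

Near accepted points the cut variables, $\beta$ and the logarithm of the last factor in $\omega$ all have polynomially bounded gradients. We choose first $\beta_0$ and then $\rho$ as sufficiently small inverse powers of $n$. After transforming back to $P_\perp=0$, the measure in (4) is the true differential cross section times a function $\tilde\Theta$. This function vanishes where $\Theta_+=0$, is at most $1+O(\varepsilon)$, and is $1+O(\varepsilon)$ where $\Theta_-=1$. A relative change of $O(\varepsilon)$ therefore puts it between $\Theta_-$ and $\Theta_+$. Constant factors in front of $\varepsilon$ are removed by running the construction with a smaller $\varepsilon$.

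Two bounds on $g$ are needed. A tree propagator carries either the momentum $P_X$ of a set $X$ of outgoing partons, with $P_X^2=\sum_{i<j}s_{ij}$, or the momentum

$$
Q=p_a-P_X=\xi_ap_a-\xi_bp_b-Q_T,\qquad -Q^2=\xi_a\xi_b\hat s+|Q_T|^2 .\tag{5}
$$

Here $Q_T$ is transverse to $p_a$ and $p_b$, $\xi_a=1-P_X^+/x_1$ and $\xi_b=2p_a\cdot P_X/\hat s$. In an accepted cube all denominators exceed $n^{-C}$ in modulus, and there are $n^{O(n)}$ graphs. Thus, in each real coordinate of $\lambda$, $g$ extends holomorphically to a disc of radius $n^{-C}$, where $|g|\le n^{Cn}$. We take $\rho$ below a quarter of this radius.

For a lower bound, take $gg\to ng$ with all outgoing gluons of positive helicity and in the colour direction $T^3$. The Parke–Taylor amplitudes and the eikonal identity [18] give, for suitable incoming states and in the frame $P_\perp=0$,

$$
g\ \ge\ c^n\,\hat s^2\prod_i p_{T,i}^{-2}\ \ge\ n^{-Cn}.\tag{6}
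$$

Negligible absolute errors in the individual amplitudes are therefore negligible relative errors in the sum over labels.

Now subdivide the coarse cubes into fine cubes of side $\delta$, with centres $[\lambda]$. Along one coordinate, on an interval of length $\rho$, $g$ differs negligibly from a non-negative polynomial $T$ of degree $d=O(n\log n)$, namely its Taylor polynomial plus a negligible constant. The Legendre expansion gives $\sup T\le(d+1)^2\rho^{-1}\int T$, and Markov's inequality gives $\sup|T'|\le2d^2\rho^{-1}\sup T$. Rounding this coordinate thus changes $g$, in the $L^1$ norm on the interval, by at most $2(d+1)^4(\delta/\rho)\int g$ plus a negligible term. We round the $4n$ coordinates one after another, with $\delta=1/\mathrm{poly}(n)$ small enough. Since $\omega(\bar\lambda)$ is constant on coarse cubes, (6) yields

$$
\sum_{\rm labels}\int\omega(\bar\lambda)\,\big|g(\lambda)-g([\lambda])\big|\ \le\ \varepsilon\sum_{\rm labels}\int\omega(\bar\lambda)\,g(\lambda).\tag{7}
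$$

It is therefore enough to sum over, and sample from, the lattice of fine centres. We keep the one-particle states whose coarse centres pass the one-particle cuts and have $p^\pm\le2$. There are $\mathrm{poly}(n)$ of them. By (3) their momenta are exactly null and lie on a lattice, so a total momentum also takes only $\mathrm{poly}(n)$ values.

Next we order the directions. Let $q$ be an odd integer close to $n^{1/13}$, and put $w=1/(2q)$. Cover the $\zeta$ plane with nested square grids of sides $\ell_0,\ell_0/2,\ell_0/4,\dots$, where $\ell_0=\mathrm{poly}(n)$ exceeds all $|\zeta|$. Stop when two partons in one square necessarily have $\Delta R<R/2$. The smallest squares are called *sites*, and $N=\mathrm{poly}(n)$ of them suffice. Let $D=O(\log n)$ bound the number of scales. We list the sites depth first, so that every initial part of the list is a disjoint union of $O(D)$ squares.

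We use $q$ versions of these grids, shifted by $(1+i)j\ell_0/q$ for $j=0,\dots,q-1$. A particle is a *wall particle* for a given shift if, at some scale $\ell$, its distance from a grid line is less than $w\ell$. Since $q$ is odd, the shifts are equally spaced modulo each $\ell$. A particle is therefore a wall particle for at most $2D$ shifts. By averaging, every final state has a shift with at most

$$
N_w=2Dn/q
$$

wall particles, and we assign it to the first such shift.

Fix the shift, the total momentum $P$ and the incoming labels. A set $X$ of particles is *admissible* if it has at most $n$ members, at most one on each site, and at most $N_w$ wall particles. All functions are set to zero on other sets. Subsets of admissible sets are admissible, so the DS equations close on them. In Feynman gauge with cubic vertices [3] they read

$$
J=J_1+\tfrac12\,G(P_X)\,V(J,J),\qquad K=K_0+G(p_a-P_X)\,V(K,J).\tag{8}
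$$

Here $J(X)$ is the current of the outgoing partons $X$, and $K(X)$ also contains the incoming parton $a$. The terms $J_1$ and $K_0$ are wave functions, and $G$ is the propagator. The vertex $V$ is at most linear in the momenta and multiplies its arguments by

$$
(f\star f')(X)=\sum_{Y\subset X}\pm f(Y)\,f'(X\setminus Y),
$$

with the usual fermion signs. We set $K(X)=0$ unless $P_X^+<x_1$. The amplitude is $V(K,J)$ contracted with the wave function of $b$. Because of the lattice, all invariants $s_{ij}$ between distinct sites, and $\xi_a,\xi_b$ for non-empty $X$, lie between $n^{-C}$ and $n^C$. This holds even if $X$ violates the $\Delta R$ cut.

The *rank* of a function $f(X)$ across a region $B$ is its rank as a matrix with rows $X\cap B$ and columns $X\setminus B$. Ranks at most add under sums and multiply under $\star$, up to a constant factor from the fermion parities of the parts. Multiplication by a function of the total momentum, the particle number or the number of wall particles costs a factor $\mathrm{poly}(n)$. The same rules hold constructively for the bond dimensions of matrix product states along the list of sites. Indeed, $\star$ acts site by site, and additive quantities can be carried in the bond index. The central statement concerns the $m$-particle parts $J_m$ and $K_m$ of the currents.

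> **(R)** *For every square $B$ and every $m\le n$, each component of $J_m$ and $K_m$ differs negligibly from a function of rank at most $\chi$ across $B$.*

Let us see how the algorithm follows. There are $n^{O(n)}$ admissible sets, so the error in (R) is also negligible in the $\ell^2$ norm. For a union of $O(D)$ disjoint squares, apply in each square the orthogonal projector onto the column space of its approximant. The errors add and the ranks multiply. Hence the currents are within a negligible distance $\delta_0$ of rank $\chi$ at every cut of the list.

We use Oseledets' rounding procedure (Theorem 2.2 and Section 3 of [12]). Suppose that a matrix product state is within $\ell^2$ distance $\epsilon_i$ of rank $\chi$ at its $i$-th cut. The procedure returns one of bond dimension at most $\chi$, within distance $(\sum_i\epsilon_i^2)^{1/2}$. Its cost is polynomial in the size of the input, and the singular value decompositions are needed only to negligible error. We solve (8) for $m=1,\dots,n$ in turn. After each step we round, and then project back onto admissible $m$-particle sets. All bond dimensions stay of the form (2).

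To control the errors, divide the $\ell^2$ norm of an $m$-particle function by $\sqrt{m!}$. By the Cauchy–Schwarz inequality this norm is submultiplicative under $\star$. Rounding turns an error $\delta'$ into at most $\delta'+\sqrt N(\delta'+\delta_0)$. Choose $\Lambda=\mathrm{poly}(n)$ large compared with the product of $\sqrt N$, the number of terms in (8), and the bounds on vertices, propagators and $\|J_1\|,\|K_0\|$. Induction gives $\|J_m\|\le\Lambda^{2m-1}$ and $\|K_m\|\le\Lambda^{2m+1}$, with errors at most $m\delta_0$ times these bounds. We thus obtain a matrix product state $\tilde{\mathcal M}$ that differs negligibly from the amplitude on every admissible $n$-particle state of momentum $P$.

The sum of $\omega|\tilde{\mathcal M}|^2$ is done by a transfer matrix along the sites. Its state consists of the following data:

- two bond indices;
- the numbers of wall particles for all $q$ shifts, which decide whether the present shift is the assigned one;
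- the sum of the coarse momenta, which fixes $\beta$, $x_1$ and $x_2$ in $\omega$;
- the particles already placed that lie within $\Delta R\le2R$ of the unfilled region, which are needed for the pair cuts.

The last list is short. It contains at most $N_w$ wall particles. Any other member lies in one of $O(D)$ filled squares, of side $\ell$ say, at least $w\ell$ from its boundary. It must then satisfy $CR|\zeta|\ge w\ell$. The pair cuts keep such particles at least $cR|\zeta|\ge c'w\ell$ apart, so each square holds $O(q^2)$ of them. The number of states is therefore $\chi^2\,\mathrm{poly}(n)^{\,q+N_w+O(Dq^2)}$, again of the form (2).

Summing over the polynomially many shifts, momenta $P$ and incoming labels gives $\tilde\sigma$. The same partial sums give the total weight of all completions of a partly filled list. An event is generated by drawing the shift, $P$ and the incoming labels, and then the content of each site from its conditional probability. Finally each spinor is drawn uniformly in its fine cube and the event is transformed to $P_\perp=0$. By (6) and (7), both the cross section and the distribution have the stated accuracy.

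It remains to prove (R). Let $B$ have centre $\zeta_0$ and side $\ell$. We work in the Lorentz frame reached by $\zeta\to\zeta'=(\zeta-\zeta_0)/\ell$, $p^+\to\ell p^+$, in which

$$
s_{ij}=\frac{4E_iE_j\,|\zeta_i'-\zeta_j'|^2}{(1+|\zeta_i'|^2)(1+|\zeta_j'|^2)} .
$$

Suppose that $i$ is inside $B$, $j$ is outside, and at least one of them is not a wall particle. Then $|\zeta_i'|^2\le\frac12$ and $|\zeta_i'-\zeta_j'|\ge w$, so

$$
s_{ij}\ge\tfrac12w^2E_iE_j .\tag{9}
$$

For a momentum in the forward cone put $\mu(P)=E-|\vec P|$. This function is superadditive, and $E\mu\le P^2\le2E\mu$. We write $\|\cdot\|$ for the largest modulus of a component of a four-vector. All energies lie between $n^{-C}$ and $n^C$. We enlarge $D=O(\log n)$, if necessary, so that it also bounds the number of values of the level $k$ in (10) below.

The difficulty is that hard collinear partons on either side of the boundary can absorb soft partons from the other side. We therefore let the distribution of energy decide to which side each line of a graph belongs. Consider a graph of $J$, oriented from the outgoing particles upwards to the off-shell leg. A line has momentum $P$ and energy $E$, of which a part $I$ is carried by particles inside $B$. It is *flagged* if a wall particle lies below it.

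Each line receives a *record*, consisting of its flag, an integer level $k$, a side (inside or outside) and approximate values $\hat P$ and $\hat I$. For an external line $k=\lfloor\log_2E\rfloor$, the side is that of the particle, and $\hat P,\hat I$ are exact. To *round* a record, replace $\hat I$ by the nearest multiple of $\gamma2^k$ and each component of $\hat P$ by the nearest multiple of $\eta2^k$, where

$$
\gamma=\frac1{100D},\qquad \eta=\frac{w^2}{10^4D}.
$$

For flagged lines $\eta$ is replaced by a smaller $\eta_0=1/\mathrm{poly}(n)$, fixed below.

At a vertex, let the two incoming lines have levels $k_1,k_2$. Let $E'$ and $I'$ be the sums of their rounded values of $\hat P^0$ and $\hat I$. The record of the outgoing line follows from three rules.

1. Its level is $\max(k_1,k_2,\lfloor\log_2E'\rfloor)$, raised by one if this number equals both $k_1$ and $k_2$.
2. If an incoming line has the same level, its side is inherited. Otherwise the side is inside exactly when $I'\ge E'/2$.
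3. An incoming line whose side differs from the outgoing one is called *crossing*. The new $\hat P$ and $\hat I$ are the sums of the incoming values, rounded for crossing lines and unrounded otherwise.

Levels never decrease upwards, and they increase strictly after a crossing line. Crossing lines of equal level therefore have disjoint sets of particles below them. Writing $E_{\rm own}$ for the energy of the particles on the line's own side, we claim that

$$
0.9\cdot2^k\le E\le2.2\cdot2^k,\qquad E_{\rm own}\ge0.4\cdot2^k .\tag{10}
$$

This is clear for external lines. If it holds below a vertex, then $\sum2^{k_e}\le DE/0.9$ for the crossing lines $e$ below it. Hence $E'$ and $I'$ differ from $E$ and $I$ by at most $(D+1)\gamma E/0.9\le0.03E$. The upper bound on $E$ follows from $E'<2^{k+1}$. The lower bound follows from $2^k\le E'$ if the level is $\lfloor\log_2E'\rfloor$, and from the incoming lines in the other cases. An inherited side inherits the bound on $E_{\rm own}$. A newly chosen side has $E_{\rm own}\ge0.455E$. This proves (10).

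The point of the construction is that a line is far from its mass shell if much energy has crossed below it. For every line $v$,

$$
\sum_{\substack{e\ \text{below}\ v\\ \text{crossing, unflagged}}}2^{k_e}\ \le\ 50\,D\,w^{-2}\,\mu(P_v).\tag{11}
$$

To see this, fix a level $k$. The lines of this level at or below $v$ form chains, each with a constant side, and different chains have disjoint sets of particles below them. For one chain let $S=\sum2^{k_e}$ over the unflagged crossing lines that feed it. By (10), $0.9S\le2.2\cdot2^k$.

Let $X$ be the particles below the top of the chain that lie on its side. Let $Y$ be the particles on the other side that lie below those crossing lines. By (10), $E_X\ge0.16S$ and $E_Y\ge0.4S$. Since $Y$ has no wall particles, (9) gives

$$
\mu(P_X+P_Y)\ \ge\ \frac{w^2E_XE_Y}{4(E_X+E_Y)}\ \ge\ \frac{w^2S}{50}.
$$

Summing over chains by superadditivity, and then over the levels, proves (11).

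We now deform the graph with a complex parameter $z$, keeping all records fixed. Let $c_e$ be the rounded value of $\hat P_e$. Momenta are added at vertices as usual, except that a crossing line delivers

$$
c_e+z\,\big(P_e(z)-c_e\big)\tag{12}
$$

to the vertex above it. Its own propagator is evaluated at $P_e(z)$. At $z=1$ nothing is changed. Solving the recursion gives

$$
P_v(z)-P_v=\sum_{e\ \text{crossing, below}\ v}(z^{m_e}-1)(\hat P_e-c_e),
$$

where $m_e\le D$ counts the crossing lines from $e$ up to, but excluding, $v$.

For $|z|\le1+1/D$ we have $|z^{m_e}-1|<4$. By (11), the unflagged lines contribute at most $\mu(P_v)/50$. Every internal line has $\mu(P_v)\ge n^{-C}$, so we can fix $\eta_0$ such that the flagged lines contribute no more than this. Consequently

$$
\|P_v(z)-P_v\|\le\frac{\mu(P_v)}{25},\qquad |P_v(z)^2-P_v^2|\le\Big(\frac8{25}+\frac4{625}\Big)E_v\,\mu(P_v)\le\tfrac12P_v^2 .\tag{13}
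$$

The deformed sum of graphs $F(z)$ is thus holomorphic for $|z|\le1+1/D$ and bounded there by $n^{O(n)}$.

The graphs of $K$ have in addition a *spine*, the path from $a$ to the off-shell leg, which absorbs currents $J$. Along it $\xi_a$ decreases and $\xi_b$ increases. Divide the range of each into intervals with end-point ratio $1.01$. This splits the propagators of the spine into $O(\log n)$ segments, within which both variables stay in one interval.

Fix the first and last momentum of every segment, for which there are $\mathrm{poly}(n)^{O(\log n)}$ choices. Then $K$ becomes a sum of $\star$-products of $O(\log n)$ factors. Each factor has a fixed total momentum. It is either a single current $J$, absorbed between segments, or the sum of all graphs of one segment. By the rules for ranks it suffices to prove (R) for $J$ and for one segment.

In a segment we deform the absorbed currents as before. A line that enters the spine delivers $zP_e(z)$, which is (12) with $c_e=0$. Let $Q$ be the first momentum of the segment, as in (5). In the rest frame of $\xi_ap_a+\xi_bp_b$, whose mass we call $M$, the vector $Q$ is purely spatial and $|Q|\ge M$. The total energy absorbed in the segment is at most $0.01M$ in this frame.

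If $\Delta$ is the real or imaginary part of $P_e(z)-P_e$, then (13) shows that $P_e\pm\Delta$ lie in the closed forward cone. In every frame $\|\Delta\|$ is therefore at most the energy of $P_e$, and $\|P_e(z)\|$ is at most three times that energy. Each deformed spine momentum thus differs from $Q$ by at most $0.06M$ in each component. Its square differs from $Q^2$ by less than $|Q^2|/4$. So the function $F(z)$ of a segment is also holomorphic and bounded by $n^{O(n)}$ on the same disc.

In both cases Cauchy's estimate shows that $F(1)$ differs negligibly from the value at $z=1$ of its Taylor polynomial of degree

$$
L=O(Dn\log n).
$$

We finally show that this value has small rank. Cut each graph at all crossing lines and all lines that enter the spine. For $J$ itself, treat the off-shell leg as entering a trivial spine. Apart from the spine, the graph falls into *pieces*. Each piece has one side and one outgoing line, and contains only external particles of that side. Expand the dependence of the pieces and of the spine on every incoming cut line,

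$$
\varphi\big(c_e+z(P_e(z)-c_e)\big)=\sum_{\alpha\in\mathbb N^4}z^{|\alpha|}\,\frac{\partial^\alpha\varphi(c_e)}{\alpha!}\,\big(P_e(z)-c_e\big)^\alpha .
$$

The derivative stays with the receiving part. The monomial is absorbed into the emitting piece, which is expanded in turn. Each term of the resulting series is $z^{\sum|\alpha_e|}$ times a product of $z$-independent factors, one for each piece and one for the spine. The Taylor polynomial keeps the terms with $\sum|\alpha_e|\le L$.

Give each cut line a *tag*, consisting of its side, its field component, $\alpha_e$ and, for a crossing line, its rounded record. The factor of a piece depends only on its own particles and on the tags of its cut lines. The same data decide whether it obeys rules 1–3. Pieces with a vanishing denominator occur in no graph, by (13), and are omitted.

Conversely, joining valid pieces along equal tags always gives a tree graph with the correct records. No loop can form, because the outgoing line of a piece has a higher level than its incoming cut lines. Lines with equal tags are interchangeable, so Wick's theorem turns the sum over graphs into

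$$
\sum_{\mathfrak m}\kappa(\mathfrak m)\;U_{\rm in}(\mathfrak m;X\cap B)\;U_{\rm out}(\mathfrak m;X\setminus B).\tag{14}
$$

Here $\mathfrak m$ is the multiset of tags. The functions $U$ sum the products of pieces on one side that use each particle of that side once and carry the required tags. The coefficient $\kappa$ contains the spine, the symmetry factors and the signs from ordering the fermionic tags. Restricting (14) to admissible sets of given size and momentum costs only a factor $\mathrm{poly}(n)$ in rank.

It remains to count the multisets, which have at most $2n$ elements and $\sum|\alpha_e|\le L$. Their elements are of three kinds.

- There are at most $DN_w$ flagged crossing lines, since those of one level contain different wall particles. Each has $\mathrm{poly}(n)$ possible tags.
- Among the other lines, at most $L/q$ have $|\alpha|>q$. Each again has $\mathrm{poly}(n)$ possible tags.
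- By (10), the remaining lines have $O(D\gamma^{-1}\eta^{-4}q^4)=\tilde O(q^{12})$ possible tags. Each tag occurs at most $2n$ times.

Therefore

$$
\ln(\text{rank})=\tilde O\big(DN_w+L/q+q^{12}\big)=\tilde O\big(n/q+q^{12}\big)=\tilde O(n^{12/13}).
$$

This proves (R), and with it the result for jets.

For $pp\to e^+\nu_e+n$ jets the two leptons are added as particles on the sites, with at most one of each kind in an admissible set. They are always flagged, and are allowed in addition to the $N_w$ wall partons. The $W$ current is built from the leptons alone and is absorbed by a quark line. Its denominator $D_W$ has modulus at least $M_W\Gamma_W$. Only flagged lines lie below it, so a small enough $\eta_0$ keeps it within a factor of two under the deformation.

In place of (6) we use $u\bar d\to e^+\nu_e+ng$ with the same gluon states. The MHV formula [1,18] gives, apart from the overall weak coupling,

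$$
g\ \ge\ c^n\,\frac{s_{q\ell}^2\,s_{e\nu}}{\hat s\,|D_W|^2}\prod_ip_{T,i}^{-2}\ \ge\ n^{-Cn},
$$

where $s_{q\ell}$ is the invariant of an incoming quark and one of the leptons. All other steps are unchanged.

Let us note that the blurred edge of the cuts is harmless for almost all thresholds. Loosen the four thresholds by a common factor $e^t$, over a range in which the assumptions hold and the accepted region is non-empty with an inverse polynomial margin. Then $\ln\sigma(t)$ is monotone and, by the two bounds on $g$, varies by $O(n\log n)$. The values of $t$ with $\sigma(t+\tau)>(1+\varepsilon)\sigma(t-\tau)$ thus have total length $O(\tau n\log n/\varepsilon)$. The width $\tau$ of the edge can be any inverse power of $n$. For all other $t$, the cross section and the events are those of the sharp cuts (1), up to $O(\varepsilon)$.

As we have seen, a complete leading-order generator with controlled errors asymptotically needs fewer operations than there are propagators in one amplitude. The result concerns approximation, so it is compatible with the hardness of exact evaluation [11]. Its constants are very large, and no gain over existing programs is claimed at the multiplicities measured at the LHC. The exponent $12/13$ has not been optimised. Massive coloured particles and loop corrections are not covered.
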